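\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\bigskip}

\begin{document}

\title{\bf A direct proof of energy minimality\\ for thin films on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thin film equation
$u_t+[u^3(u_{\theta\theta\theta}+\alpha^2u_\theta-\sin\theta)]_\theta=0$
on the circle dissipates an energy that fails to be convex for $\alpha>1$.
Burchard, Chugunova, and Stephens showed that this energy has exactly one
nonnegative minimizer of each mass, and they determined its shape. A shorter
proof is given here. The candidate is defined by integrating a positive
function, which makes its monotonicity properties evident. It is then
compared directly with every competitor, by means of rearrangement and
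Wirtinger's inequality. Neither compactness nor regularity theory is needed.
The continuous dependence on the mass in ${\cal C}^{1,1}$ is shown to hold in
the weak-$*$ sense, and to fail in norm when the minimizer has a zero.
\end{abstract}

\section{Introduction}

In the lubrication approximation, the thickness of a viscous film driven by
surface tension obeys a degenerate parabolic equation of fourth order. The
rigorous theory of these equations goes back to Bernis and
Friedman~\cite{BF}. This note concerns the steady states of
\begin{equation}\label{eq:PDE}
u_t+\bigl[u^3(u_{\theta\theta\theta}+\alpha^2u_\theta-\sin\theta)\bigr]_\theta=0\,,
\quad \theta\in\Omega=(-\pi,\pi)\,,
\end{equation}
where $\alpha\ge0$ and all functions on $\Omega$ are understood to be
$2\pi$-periodic. For $\alpha=1$, this is Pukhnachev's model~\cite{Pukh} for a
film that coats a horizontal cylinder at rest, with $\theta=0$ at the lowest
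point. The associated {\em energy} is
\begin{equation}\label{eq:E}
E(u)=\frac12\int_\Omega \bigl(u_\theta^2-\alpha^2u^2\bigr)\,d\theta
-\int_\Omega u\cos\theta\,d\theta\,,
\end{equation}
and the admissible films of mass $M>0$ form the set
$$
C_M=\Bigl\{u\in H^1(\mathbb{R}/2\pi\mathbb{Z})\ \Big\vert\ u\ge0,\
\int_\Omega u\,d\theta=M\Bigr\}\,.
$$

Burchard, Chugunova, and Stephens~\cite[Theorem 1]{BCS1} proved that $E$ has
a unique minimizer on $C_M$. It is positive if $M(1-\alpha^2)>2\pi$, and
otherwise it is a hanging droplet with zero contact angle. A revised proof
appears in~\cite[Section 2]{BCS2}, and a related classification of
two-dimensional hanging drops is due to Cheung and Chou~\cite{CC}. The proofs
in~\cite{BCS1,BCS2} proceed through necessary conditions. A minimizer is
obtained by compactness and shown to be symmetric. Variations yield the
Euler-Lagrange equation and the contact angle, and derivatives up to fourth
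order are examined at the contact point. Finally, the solutions of the
resulting boundary value problem are sorted according to whether $\alpha<1$,
$\alpha=1$, or $\alpha>1$.

We will instead write down the answer and check it, see
Theorem~\ref{thm:min}. Section~\ref{sec:profiles} constructs a candidate
$u^*\in C_M$, supported on an interval $[-\tau,\tau]$ with $\alpha\tau<\pi$.
Section~\ref{sec:min} shows that every symmetric decreasing $v\in C_M$
satisfies
\begin{equation}\label{eq:gap}
E(v)-E(u^*)\ge\frac12\Bigl(1-\frac{\alpha^2\tau^2}{\pi^2}\Bigr)
\int_\Omega (v-u^*)_\theta^2\,d\theta\,.
\end{equation}
After rearrangement, this gives existence and uniqueness together, for all
$\alpha$ and $M$. The only outside results needed are the inequalities of
Wirtinger and P\'olya-Szeg\H{o}.

Several ingredients come from earlier work. Rearrangement is used
in~\cite{BCS1,BCS2}, and our formula for $u^*$ can be seen as an integrated
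version of the expression found there for the derivative of the droplet with
respect to $\tau$. The expansion in Eq.~(\ref{eq:Taylor}) appears
in~\cite[Section 3]{BCS2}; that paper also has a coercivity estimate, which
is global for $\alpha\le1$ and local for $\alpha>1$. The idea of bounding a
decreasing function by a Poincar\'e inequality inside a ball, and by its mean
outside, is taken from Carlen and Loss' proof of the sharp Nash
inequality~\cite{CL}; see also the account in~\cite{BDS}. Our contribution is
to apply it to the difference $v-u^*$ on the support of $u^*$, and to observe
that the error term is absorbed by the Lagrange multiplier.

One clause of the original theorem needs interpretation. The minimizer is
said in~\cite{BCS1,BCS2} to depend continuously on $M$ in ${\cal C}^{1,1}$,
without naming a topology. For the norm topology this is false, because the
second derivative jumps at a contact point that moves with $M$. We prove
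continuity in the weak-$*$ topology, in a sharpened form, and verify the
failure of norm continuity at the end of Section~\ref{sec:min}.

\section{Construction of droplet profiles}\label{sec:profiles}

The contact point of a droplet will range over the interval
$$
J=\{\tau\in(0,\pi]\mid \alpha\tau<\pi\}\,.
$$
Set $s(\theta)=\alpha^{-1}\sin(\alpha\theta)$, with $s(\theta)=\theta$ if
$\alpha=0$, and
$$
k(t)=\frac1{s(t)^2}\int_0^t s(r)\sin r\,dr\,.
$$
Both $s$ and $k$ are smooth and positive on $J$. The function $k$ extends
smoothly to $t=0$, where the integral has a triple zero. For $\tau\in J$, we
define a slope $p$ and a profile $u$ by
\begin{equation}\label{eq:def-u}
p(\theta;\tau)=
\begin{cases}
s(\theta)\displaystyle\int_\theta^\tau k(t)\,dt\,,& 0\le\theta\le\tau\,,\\[0.2cm]
0\,,&\tau\le\theta\le\pi\,,
\end{cases}
\qquad
u(\theta;\tau)=\int_{|\theta|}^\pi p(r;\tau)\,dr\,.
\end{equation}

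\begin{lemma}[Shape of the droplets.]\label{lem:shape}
For $\tau\in J$, the function $u=u(\cdot;\tau)$ is even and of class
${\cal C}^{1,1}$ on the circle. It decreases strictly on $[0,\tau]$, vanishes
on $[\tau,\pi]$, and satisfies
\begin{equation}\label{eq:EL}
u_{\theta\theta}+\alpha^2u+\cos\theta=\lambda\quad\mbox{on }(-\tau,\tau)\,,
\qquad u_\theta(\pm\tau)=0
\end{equation}
for some constant $\lambda$. If $0<\sigma<\tau$, then
$u(\theta;\sigma)<u(\theta;\tau)$ for $|\theta|<\tau$.
\end{lemma}

\begin{proof}
The slope $p$ is Lipschitz on $[0,\pi]$, positive on $(0,\tau)$, and zero
elsewhere. Moreover, $p(\cdot;\sigma)<p(\cdot;\tau)$ on $(0,\tau)$. This
gives all claims except for the differential equation. Since
$s_{\theta\theta}+\alpha^2s=0$, we have on $(0,\tau)$
$$
s\,(p_{\theta\theta}+\alpha^2p)=\bigl(s^2(p/s)_\theta\bigr)_\theta
=-(s^2k)_\theta=-s\sin\theta\,.
$$
Thus
\begin{equation}\label{eq:BVP}
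p_{\theta\theta}+\alpha^2p=-\sin\theta\,,\qquad p(0)=p(\tau)=0\,.
\end{equation}
Substituting $p=-u_\theta$, integrating once, and reflecting about $\theta=0$
yields Eq.~(\ref{eq:EL}).
\end{proof}

The profile is easily put into closed form. Two solutions of
Eq.~(\ref{eq:BVP}) differ by a multiple of $s$, and $s(\tau)\ne0$, so the
solution is unique. For $\alpha>0$, let $u^0$ be any even solution of
$u^0_{\theta\theta}+\alpha^2u^0+\cos\theta=0$ on $\mathbb{R}$. For instance,
one may take $-\frac12\theta\sin\theta$ if $\alpha=1$, and otherwise
$\frac{\cos\theta}{1-\alpha^2}$ plus any multiple of $\cos(\alpha\theta)$,
which includes the choice made in~\cite{BCS1}. With
$$
A(\tau)=\frac{u^0_\theta(\tau)}{\alpha\sin(\alpha\tau)}\,,
$$
the function $A(\tau)\alpha\sin(\alpha\theta)-u^0_\theta(\theta)$ solves
Eq.~(\ref{eq:BVP}) and therefore equals $p$. Hence
\begin{equation}\label{eq:droplet}
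u(\theta;\tau)=A(\tau)\bigl(\cos(\alpha\theta)-\cos(\alpha\tau)\bigr)
+u^0(\theta)-u^0(\tau)\,,\quad|\theta|\le\tau\,.
\end{equation}
For $\alpha=0$, we find $p=\sin\theta-\theta\,\frac{\sin\tau}{\tau}$, and
Eq.~(\ref{eq:droplet}) is to be read as its limit
$\cos\theta-\cos\tau+\frac{\sin\tau}{2\tau}(\theta^2-\tau^2)$. If $\alpha<1$
and $\tau=\pi$, then Eq.~(\ref{eq:BVP}) is solved by
$\frac{\sin\theta}{1-\alpha^2}$, so that
\begin{equation}\label{eq:touch}
u(\theta;\pi)=\frac{1+\cos\theta}{1-\alpha^2}\,.
\end{equation}

\begin{lemma}[Mass of the droplets.]\label{lem:mass}
The mass $m(\tau)$ of $u(\cdot;\tau)$ is a smooth function with $m'>0$ that
maps $J$ onto $\{M>0\mid M(1-\alpha^2)\le2\pi\}$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
$$
m(\tau)=2\int_0^\tau r\,p(r;\tau)\,dr
=2\int_0^\tau k(t)\int_0^t r\,s(r)\,dr\,dt\,.
$$
So $m$ is smooth, $m'>0$ on $J$, and $m(0_+)=0$. If $\alpha<1$, then
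$J=(0,\pi]$, and $m(\pi)=\frac{2\pi}{1-\alpha^2}$ by Eq.~(\ref{eq:touch}). If
$\alpha\ge1$, then $J=(0,\frac\pi\alpha)$ and $s(t)\le\frac\pi\alpha-t$. Near
the right endpoint, $m'(t)$ therefore exceeds a positive multiple of
$(\frac\pi\alpha-t)^{-2}$, and $m$ is unbounded.
\end{proof}

We can now name the candidate of mass $M$. If $M(1-\alpha^2)\le2\pi$, set
$\tau=m^{-1}(M)$ and $u^*=u(\cdot;\tau)$. Otherwise, set $\tau=\pi$ and
\begin{equation}\label{eq:positive}
u^*(\theta)=u(\theta;\pi)+\frac{M-m(\pi)}{2\pi}
=\frac M{2\pi}+\frac{\cos\theta}{1-\alpha^2}\,.
\end{equation}
In both cases $\alpha\tau<\pi$, and $u^*$ is a ${\cal C}^{1,1}$-function in
$C_M$ that satisfies Eq.~(\ref{eq:EL}) for some $\lambda$ and vanishes on the
(possibly empty) {\em dry region}
$D=\{\theta\in\Omega\mid|\theta|\ge\tau\}$.

\section{Minimality of the profiles}\label{sec:min}

A function on $\Omega$ is called {\em symmetric decreasing} if it is even and
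nonincreasing on $[0,\pi)$. To compare $u^*$ with such functions, we use
Wirtinger's inequality: if $w\in H^1(-\tau,\tau)$ and $w(-\tau)=w(\tau)$,
then
\begin{equation}\label{eq:Wirtinger}
\int_{-\tau}^\tau w^2\,d\theta\le
\frac{\tau^2}{\pi^2}\int_{-\tau}^\tau w_\theta^2\,d\theta
+\frac1{2\tau}\Bigl(\int_{-\tau}^\tau w\,d\theta\Bigr)^2\,.
\end{equation}

\begin{lemma}[Energy gap.]\label{lem:gap}
Eq.~(\ref{eq:gap}) holds for every symmetric decreasing $v\in C_M$.
\end{lemma}

\begin{proof}
Let $w=v-u^*$, and let $\mu=\int_Dv\,d\theta$ be the mass that $v$ places on
the dry region. The function
$u^*_{\theta\theta}+\alpha^2u^*+\cos\theta$ equals $\lambda$ on
$(-\tau,\tau)$ and $\cos\theta$ almost everywhere on $D$. Expanding $E$ about
$u^*$, integrating by parts, and adding $\lambda\int_\Omega w\,d\theta=0$, we
obtain
\begin{equation}\label{eq:Taylor}
E(v)-E(u^*)=\frac12\int_\Omega\bigl(w_\theta^2-\alpha^2w^2\bigr)\,d\theta
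+\int_D(\lambda-\cos\theta)\,v\,d\theta\,.
\end{equation}
We estimate the two integrals in terms of $\mu$.

Averaging Eq.~(\ref{eq:EL}) over $(-\tau,\tau)$ shows that
$\lambda-\alpha^2\frac M{2\tau}$ is the mean of the cosine over that
interval. This mean exceeds every value of the cosine on $D$, and so
\begin{equation}\label{eq:linear}
\int_D(\lambda-\cos\theta)\,v\,d\theta\ge\alpha^2\,\frac{M\mu}{2\tau}\,.
\end{equation}

On $(-\tau,\tau)$, the even function $w$ has integral $-\mu$. On $D$, it
agrees with $v$, which is at most its own mean $\frac{M-\mu}{2\tau}$ over
$(-\tau,\tau)$. With Eq.~(\ref{eq:Wirtinger}), it follows that
\begin{equation}\label{eq:quadratic}
\int_\Omega w^2\,d\theta
\le\frac{\tau^2}{\pi^2}\int_{-\tau}^\tau w_\theta^2\,d\theta
+\frac{\mu^2}{2\tau}+\frac{(M-\mu)\mu}{2\tau}
\le\frac{\tau^2}{\pi^2}\int_\Omega w_\theta^2\,d\theta+\frac{M\mu}{2\tau}\,.
\end{equation}
When these bounds are inserted into Eq.~(\ref{eq:Taylor}), the terms
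containing $\mu$ add up to $\alpha^2\frac{M\mu}{4\tau}\ge0$, and
Eq.~(\ref{eq:gap}) follows.
\end{proof}

For general $v\in C_M$, let $v^\#$ be the symmetric decreasing function on
$\Omega$ that is equimeasurable with $v$. It has the same mass and $L^2$-norm
as $v$. The P\'olya-Szeg\H{o} inequality~\cite[Lemma 7.17]{LL} says that the
symmetric decreasing rearrangement of a nonnegative function in
$H^1(\mathbb{R})$ lies in $H^1(\mathbb{R})$, and that the $L^2$-norm of the
derivative does not increase. It applies to $v-\min v$ once the circle is cut
open at a minimum point of $v$ and the function is extended by zero. Thus
$v^\#\in C_M$ and $\|v^\#_\theta\|_{L^2}\le\|v_\theta\|_{L^2}$.

For the gravitational term, write $\{v^\#>y\}=(-a_y,a_y)$ up to a null set,
and let $B_y$ be the symmetric difference of this interval and $\{v>y\}$. The
two sets have equal measure, and $\cos\theta-\cos a_y$ is positive inside the
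interval and nonpositive outside. By the layer-cake formula,
\begin{equation}\label{eq:rearrange}
E(v)-E(v^\#)\ge\int_\Omega(v^\#-v)\cos\theta\,d\theta
=\int_0^\infty\!\!\int_{B_y}|\cos\theta-\cos a_y|\,d\theta\,dy\ge0\,.
\end{equation}
The double integral vanishes only if almost every $B_y$ is a null set, that
is, only if $v=v^\#$.

We are now in a position to prove the theorem of~\cite{BCS1}.

\begin{theorem}[Characterization of the minimizers.]\label{thm:min}
Let $\alpha\ge0$ and $M>0$. The energy in Eq.~(\ref{eq:E}) attains its
minimum over $C_M$ at exactly one function $u^*$. This function is even,
belongs to ${\cal C}^{1,1}$, and decreases strictly with $|\theta|$ on its
support $[-\tau,\tau]$.
\begin{itemize}
\item For $M(1-\alpha^2)>2\pi$, it is the positive function in
Eq.~(\ref{eq:positive}).
\item For $M(1-\alpha^2)<2\pi$, it is the droplet in Eq.~(\ref{eq:droplet}),
extended by zero. Here, $\tau$ is a smooth increasing function of $M$ with
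$\max\{\alpha,1\}\,\tau<\pi$.
\item For $M(1-\alpha^2)=2\pi$, both formulas apply, with $\tau=\pi$, and
give $u^*=\frac{1+\cos\theta}{1-\alpha^2}$.
\end{itemize}
If $u_1^*,u_2^*$ are the minimizers for masses $M_1<M_2$, then $u_1^*<u_2^*$
on the closed support of $u_1^*$.

The map $M\mapsto u^*$ is continuous into ${\cal C}^{1,1}=W^{2,\infty}$ with
the weak-$*$ topology. More precisely, as the mass tends to $M$, the
minimizers converge in ${\cal C}^1$, while their second derivatives stay
bounded and converge uniformly outside every neighborhood of $\pm\tau$. In
particular, they converge in $W^{2,q}$ for all $q<\infty$ and in
${\cal C}^{1,\gamma}$ for all $\gamma<1$.
\end{theorem}

\begin{proof}
Let $u^*$ be the candidate from Section~\ref{sec:profiles}, and let
$v\in C_M$. By Eq.~(\ref{eq:rearrange}) and Lemma~\ref{lem:gap},
$$
E(v)\ge E(v^\#)\ge E(u^*)\,.
$$
Equality in the first step forces $v=v^\#$. Since $\alpha\tau<\pi$, equality
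in the second step forces $v^\#-u^*$ to be constant, and hence zero because
the masses agree. So $u^*$ is the unique minimizer.

Its shape, its regularity, and the three formulas were established in
Section~\ref{sec:profiles}. It increases with $M$ as claimed, by
Lemmas~\ref{lem:shape} and~\ref{lem:mass} as long as $M(1-\alpha^2)\le2\pi$,
and by Eq.~(\ref{eq:positive}) from there on.

Finally, $\tau$ depends continuously on $M$ by Lemma~\ref{lem:mass}, and
$u^*$ differs from $u(\cdot;\tau)$ at most by a constant that is continuous
in $M$. By Eq.~(\ref{eq:def-u}), the slope $p$ is jointly continuous in
$(\theta,\tau)$, and
\begin{equation}\label{eq:second}
u_{\theta\theta}(\theta;\tau)=
\begin{cases}
s(\theta)k(\theta)-\cos(\alpha\theta)\displaystyle\int_\theta^\tau k(t)\,dt\,,
&0\le\theta<\tau\,,\\[0.2cm]
0\,,&\tau<\theta\le\pi\,.
\end{cases}
\end{equation}
This is bounded for $\tau$ in compact subsets of $J$, and jointly continuous
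away from $\theta=\tau$, which proves the stated convergence. Convergence in
the weak-$*$ topology and in $W^{2,q}$ follows by dominated convergence, and
in ${\cal C}^{1,\gamma}$ by the Sobolev embedding.
\end{proof}

The last part of the theorem cannot be improved to norm continuity in
${\cal C}^{1,1}$ at any mass with $M(1-\alpha^2)\le2\pi$. Indeed, for
$\sigma<\tau$ the profile $u(\cdot;\sigma)$ vanishes on $(\sigma,\tau)$.
Letting $\theta\uparrow\tau$ in Eq.~(\ref{eq:second}) gives
$$
\|u_{\theta\theta}(\cdot;\tau)-u_{\theta\theta}(\cdot;\sigma)\|_{L^\infty}
\ge s(\tau)k(\tau)>0\,,
$$
however close $\sigma$ is to $\tau$.

We close with the physical case $\alpha=1$. Here,
$k(t)=-\frac12(t\cot t)'$, so the minimizer has slope
$u^*_\theta=\frac12(\tau\cot\tau\,\sin\theta-\theta\cos\theta)$ on its
support. Its contact point is the unique solution in $(0,\pi)$ of
$$
M=\frac{\tau^2}{\sin\tau}+\tau\cos\tau-2\sin\tau\,.
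$$

\end{document}
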